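\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Congruences for Ap\'ery numbers via fifth powers]
{Congruences for Ap\'ery numbers via fifth powers of binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the congruences of Cao, Matiyasevich and Sun for weighted sums of the Ap\'ery numbers $\beta_n=\sum_{k=0}^n\binom nk^2\binom{n+k}k$. One of them says that
$$\sum_{k=0}^{p-1}(11k^2+13k+4)\beta_k\equiv4p^2+4p^7B_{p-5}\pmod{p^8}$$
for primes $p>3$, with $B_{p-5}$ a Bernoulli number. The sums telescope, so only $\beta_p$ and $\beta_{p-1}$ modulo $p^6$ are needed. We read these off from two formulas for $\beta_n$ involving fifth powers of binomial coefficients. No multiple harmonic sums occur, and every step can be checked by hand.
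\end{abstract}

\maketitle

\section{Introduction}

The numbers
$$\beta_n=\sum_{k=0}^n\binom nk^2\binom{n+k}k\qquad(n=0,1,2,\ldots)$$
come from R.~Ap\'ery's proof, published in 1979, that $\zeta(2)$ is irrational (see \cite{A} and \cite{Po}). They begin with $\beta_0=1$, $\beta_1=3$ and satisfy Ap\'ery's recurrence
\begin{equation}\label{rec}
(n+1)^2\beta_{n+1}=(11n^2+11n+3)\beta_n+n^2\beta_{n-1}\qquad(n\ge0),
\end{equation}
where we put $\beta_{-1}=0$.

In 2012 Z.-W. Sun \cite{Sun12} obtained congruences for weighted sums of the Ap\'ery numbers attached to $\zeta(3)$. For the numbers $\beta_n$, H.-Q. Cao, Yu.~Matiyasevich and Z.-W. Sun \cite{CMS} proved the two theorems below, the second of which takes up most of their paper. As usual, $H_n=\sum_{0<k\le n}1/k$, and the Bernoulli numbers are given by $z/(e^z-1)=\sum_{m\ge0}B_mz^m/m!$.

\begin{theorem}[\cite{CMS}]\label{T1}
Every integer $n\ge1$ satisfies
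\begin{align*}
\sum_{k=0}^{n-1}(11k^2+13k+4)\beta_k&\equiv0\pmod{2n^2},\\
\sum_{k=0}^{n-1}(11k^2+9k+2)(-1)^k\beta_k&\equiv0\pmod{2n^2},\\
\sum_{k=0}^{n-1}(11k^3+7k^2-1)(-1)^k\beta_k&\equiv0\pmod{n^2}.
\end{align*}
\end{theorem}

\begin{theorem}[\cite{CMS}]\label{T2}
For every prime $p>3$, the following hold modulo $p^8$:
\begin{align}
\label{M1}\sum_{k=0}^{p-1}(11k^2+13k+4)\beta_k&\equiv4p^2+4p^7B_{p-5},\\
\label{M2}\sum_{k=0}^{p-1}(11k^2+9k+2)(-1)^k\beta_k&\equiv2p^2+10p^3H_{p-1}-p^7B_{p-5},\\
\label{M3}\sum_{k=0}^{p-1}(11k^3+7k^2-1)(-1)^k\beta_k&\equiv2p^3-3p^2+(10p-5)p^3H_{p-1}\\
&\qquad-\frac32p^7B_{p-5}.\notag
\end{align}
\end{theorem}

The proof in \cite{CMS} turns the double sums into single sums by the method of Y.-P. Mu and Z.-W. Sun \cite{MS}, and then expands the summands in powers of $p$. This produces multiple harmonic sums of depth up to three and weight up to five. They are evaluated through seven lemmas, which draw on results of Z.-H. Sun \cite{SZH00}, R.~Tauraso \cite{T}, J.~Zhao \cite{Zh}, and X.~Zhou and T.~Cai \cite{ZC}.

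A shorter first step is known. Such sums telescope by the recurrence, as in the method of Q.-H. Hou and K.~Liu \cite{HL} and in an identity of Mao and Ni (see \cite[(1.3)]{SZH26}). This settles Theorem \ref{T1}, but it leaves the real difficulty of Theorem \ref{T2}, which is to find $\beta_p$ and $\beta_{p-1}$ modulo $p^6$. Expanding the definition of $\beta_n$ leads back to multiple harmonic sums. By that route, and with two identities proved by computer, J.-C. Liu and C.~Wang \cite{LW} determined $\beta_{p-1}$ modulo $p^5$; see also \cite[Lemma 4.5]{SZH26} for both numbers modulo $p^4$.

Our idea is to replace the definition of $\beta_n$ by formulas in which all terms except the extreme ones are already divisible by $p^5$. For those terms a calculation modulo $p$ is enough. An identity of P.~Paule and C.~Schneider \cite{PS} does this for $\beta_p$, and a counterpart of it with negative upper index does it for $\beta_{p-1}$. We prove the two identities together. Apart from \eqref{rec} and textbook facts, we quote only the classical congruences
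\begin{equation}\label{WG}
H_{p-1}\equiv0\pmod{p^2}\quad\text{and}\quad
\sum_{k=1}^{p-1}\frac1{k^4}\equiv\frac45pB_{p-5}\pmod{p^2}
\end{equation}
for primes $p>5$, due to J.~Wolstenholme \cite{W} and J.W.L. Glaisher \cite{G} (see also \cite[Section 5]{SZH00}).

Section 2 contains the telescoping and the proof of Theorem \ref{T1}. The two identities are established in Section 3, and Theorem \ref{T2} is deduced in Section 4. The separate results of \cite{CMS} on binary digits, obtained there with automata, are not considered here.

\section{Proof of Theorem \ref{T1}}

\begin{lemma}\label{Ltel}
If $n\ge1$, then
\begin{align}
\label{t1}\sum_{k=0}^{n-1}(11k^2+13k+4)\beta_k&=n^2(\beta_n+\beta_{n-1}),\\
\label{t2}\sum_{k=0}^{n-1}(11k^2+9k+2)(-1)^k\beta_k&=(-1)^{n-1}n^2(\beta_n-\beta_{n-1}),\\
\label{t3}\sum_{k=0}^{n-1}(11k^3+7k^2-1)(-1)^k\beta_k&=(-1)^{n-1}n^2\bigl(n(\beta_n-\beta_{n-1})-\beta_n\bigr).
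\end{align}
\end{lemma}

\begin{proof}
Given a sequence $(\lambda_k)$, put $T_k=k^2(\lambda_{k-1}\beta_k+\lambda_k\beta_{k-1})$. Then $T_0=0$, and \eqref{rec} gives
$$T_{k+1}-T_k=\bigl((11k^2+11k+3)\lambda_k+(k+1)^2\lambda_{k+1}-k^2\lambda_{k-1}\bigr)\beta_k.$$
Sum over $0\le k<n$, taking in turn $\lambda_k=1$, $(-1)^k$ and $(-1)^kk$.
\end{proof}

\begin{remark}
Both \eqref{t1} and \eqref{t2} are special cases of the identity of Mao and Ni mentioned in Section 1.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T1}]
For $k>0$ the number $\binom nk\binom{n+k}k=\binom{n+k}{2k}\binom{2k}k$ is even. Hence every $\beta_n$ is odd, and the theorem follows from Lemma \ref{Ltel}.
\end{proof}

\section{Two lemmas}

The linear map $g(x)\mapsto g(x)+g(x+1)$ on $\Q[x]$ is triangular in the basis $1,x,x^2,\ldots$, with all diagonal entries equal to $2$. It is therefore bijective, and there is a unique linear functional $E:\Q[x]\to\Q$ with
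\begin{equation}\label{E}
E\bigl(g(x)+g(x+1)\bigr)=2g(0)\qquad\text{for all }g\in\Q[x].
\end{equation}
This is the classical Euler functional, which sends $x^m$ to the value at $0$ of the $m$th Euler polynomial. By \eqref{E},
$$\sum_{m\ge0}E(x^m)\frac{z^m}{m!}=\frac2{e^z+1}=\frac2{e^z-1}-\frac4{e^{2z}-1},$$
and so
\begin{equation}\label{mom}
E(x^m)=2(1-2^{m+1})\frac{B_{m+1}}{m+1}.
\end{equation}
For $m=0,1,\ldots,5$ these values are $1,-\frac12,0,\frac14,0,-\frac12$. In particular, \eqref{E} gives
\begin{equation}\label{45}
E\bigl((x+1)^4\bigr)=0\quad\text{and}\quad E\bigl((x+1)^5\bigr)=\frac12.
\end{equation}

We write $\Z_{(p)}$ for the ring of rational numbers with denominator prime to $p$. Congruences in $\Z_{(p)}[x]$ are meant coefficientwise. For odd $p$ the triangular map above is also bijective on $\Z_{(p)}[x]$. Thus $E$ maps $\Z_{(p)}[x]$ into $\Z_{(p)}$, and it preserves congruences modulo powers of $p$. The first lemma is standard.

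\begin{lemma}\label{LE}
Let $p>5$ be a prime. Every $h\in\Q[x]$ satisfies
\begin{equation}\label{dist}
E(h)=\sum_{k=0}^{p-1}(-1)^kE\bigl(h(px+k)\bigr).
\end{equation}
Moreover,
\begin{equation}\label{S}
S:=\sum_{k=1}^{p-1}\frac{(-1)^{k-1}}{k^5}\equiv\frac38B_{p-5}\pmod p.
\end{equation}
\end{lemma}

\begin{proof}
Write $h(x)=g(x)+g(x+1)$. Then
$$\sum_{k=0}^{p-1}(-1)^kh(px+k)=g(px)+g(p(x+1)),$$
so both sides of \eqref{dist} equal $2g(0)$. Taking $h=x^{p-6}$ and using \eqref{mom} and Fermat's little theorem, we get
$$-S\equiv E(x^{p-6})=2(1-2^{p-5})\frac{B_{p-5}}{p-5}\equiv-\frac38B_{p-5}\pmod p,$$
which is \eqref{S}.
\end{proof}

\begin{lemma}\label{L5}
If $n\ge0$, then
\begin{align}
\label{pos}2(-1)^n\beta_n&=\sum_{k=0}^n\binom nk^5\bigl(2+5(n-2k)(H_k-H_{n-k})\bigr),\\
\label{neg}2\beta_n&=E\left(\frac d{dx}\left((2x+n+1)\binom{x+n}n^5\right)\right).
\end{align}
\end{lemma}

\begin{proof}
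We show that the right-hand sides are the two halves of one sequence $(s_n)_{n\in\Z}$, and then find its recurrence. Put
$$w_n(x)=\frac{n!}{\Gamma(x+1)\Gamma(n-x+1)}\quad(n\ge0),\qquad
w_n(x)=\binom{x-n-1}{-n-1}\quad(n<0).$$
For $n\ne0$ these definitions give
\begin{equation}\label{w}
(n-x)w_n(x)=nw_{n-1}(x)\quad\text{and}\quad xw_n(x)=|n|w_{n-1}(x-1).
\end{equation}
For $f\in\Q[a,b]$, set
$$D_nf=\frac d{dx}\bigl(f(x,n-x)w_n(x)^5\bigr),\qquad
L_n(f)=\begin{cases}\sum_{k\in\Z}(D_nf)(k)&\text{if }n\ge0,\\ E(D_nf)&\text{if }n<0.\end{cases}$$
When $n\ge0$, the entire function $w_n$ vanishes at the integers outside $[0,n]$, so only $0\le k\le n$ contribute to the sum. For these $k$ we have $w_n(k)=\binom nk$ and $w_n'(k)=\binom nk(H_{n-k}-H_k)$. Thus, with $s_n=L_n(a-b)$, the right-hand sides of \eqref{pos} and \eqref{neg} are $s_n$ and $s_{-n-1}$.

By definition $L_n((a+b)f)=nL_n(f)$. For $n\neq0$ we also have
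\begin{equation}\label{shift}
L_n(b^5f)=n^5L_{n-1}\bigl(f(a,b+1)\bigr),\qquad
L_n(a^5f)=n^5L_{n-1}\bigl(f(a+1,b)\bigr).
\end{equation}
The first rule is immediate from \eqref{w}. For the second, \eqref{w} gives $D_n(a^5f)=|n|^5h(x-1)$ with $h=D_{n-1}(f(a+1,b))$. If $n>0$, we shift the index of summation. If $n<0$, then $w_{n-1}(-1)=0$, so $h(-1)=0$, and \eqref{E} yields $E(h(x-1))=-E(h)$.

Let $q(a,b)=a^3+6a^2b+14ab^2+14b^3$. Multiplying out shows that
\begin{align*}
(a-b)(a+b)^3\bigl(2(a+b)^2-5ab\bigr)&=a^5(2a+3b)-b^5(3a+2b),\\
(a-b)(a+b)^7&=a^5q(a,b)-b^5q(b,a),\\
q(a+1,b)-q(b+1,a)&=(a-b)\bigl(5ab-13(a+b)^2-11(a+b)-3\bigr).
\end{align*}
Suppose that $n\ne0,-1$, and put $t_n=L_n(5ab(a-b))$. Apply $L_n$ to the first identity and $L_{n+1}$ to the second. By \eqref{shift} and the third identity,
$$2n^2s_n-t_n=-n^2s_{n-1}\quad\text{and}\quad
(n+1)^2s_{n+1}=t_n-(13n^2+11n+3)s_n.$$
Eliminating $t_n$, we obtain
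$$(n+1)^2s_{n+1}+(11n^2+11n+3)s_n-n^2s_{n-1}=0\qquad(n\ne0,-1).$$
Since $11n^2+11n+3$ is invariant under $n\mapsto-n-1$, both $(-1)^ns_n$ and $s_{-n-1}$ satisfy \eqref{rec} for $n\ge1$. Finally, $s_0=s_{-1}=2$, $s_1=-6$ and $s_{-2}=12E((x+1)^5)=6$. Hence both sequences equal $2\beta_n$.
\end{proof}

\begin{remark}
Up to the symmetry $k\leftrightarrow n-k$, formula \eqref{pos} is the identity of Paule and Schneider \cite{PS}, where the classical device of producing harmonic numbers by differentiation is also used. R.~Osburn, A.~Straub and W.~Zudilin \cite{OSZ} applied the analogous sum of sixth powers, at $n=(p-1)/2$, to a different supercongruence. We know of no earlier occurrence of \eqref{neg}.
\end{remark}

\section{Proof of Theorem \ref{T2}}

By Lemma \ref{Ltel}, Theorem \ref{T2} is equivalent to the following statement about two individual Ap\'ery numbers.

\begin{theorem}\label{T3}
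For every prime $p>3$,
\begin{align}
\label{bp}\beta_p&\equiv3+5pH_{p-1}+\frac32p^5B_{p-5}\pmod{p^6},\\
\label{bq}\beta_{p-1}&\equiv1-5pH_{p-1}+\frac52p^5B_{p-5}\pmod{p^6}.
\end{align}
\end{theorem}

\begin{proof}
For $p=5$ we have $\beta_5=11253$, $\beta_4=1251$ and $H_4=25/12$, and the two sides of each congruence differ by $\pm5^7/12$. From now on let $p>5$.

(i) Take $n=p$ in \eqref{pos}. The terms $k=0$ and $k=p$ both equal $2-5pH_p=-3-5pH_{p-1}$. For $0<k<p$ we have
$$\frac1p\binom pk\equiv\frac{(-1)^{k-1}}k\quad\text{and}\quad
H_{p-k}=H_{p-1}-\sum_{0<j<k}\frac1{p-j}\equiv H_{k-1}\pmod p,$$
so that $2+5(p-2k)(H_k-H_{p-k})\equiv-8\pmod p$. Therefore
$$\beta_p\equiv3+5pH_{p-1}+4p^5S\pmod{p^6},$$
and \eqref{bp} follows from \eqref{S}.

(ii) Consider the polynomials
$$Q(x)=\binom{x+p-1}{p-1}=\prod_{j=1}^{p-1}\Bigl(1+\frac xj\Bigr)
\quad\text{and}\quad F(x)=\Bigl(x+\frac p2\Bigr)Q(x)^5$$
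in $\Z_{(p)}[x]$. By \eqref{neg} and \eqref{dist},
\begin{equation}\label{split}
\beta_{p-1}=E(F')=\sum_{k=0}^{p-1}(-1)^kE\bigl(F'(px+k)\bigr).
\end{equation}
We evaluate the terms of this sum modulo $p^6$.

\smallskip
{\it Case} 1. $0<k<p$.

Since $Q(k-p)=0$, we can write $F(z+k-p)=c_kz^5+d_kz^6+\cdots$ in $\Z_{(p)}[z]$. Differentiating and putting $z=p(x+1)$ gives
$$F'(px+k)\equiv5c_kp^4(x+1)^4+6d_kp^5(x+1)^5\pmod{p^6}.$$
By \eqref{45}, $E(F'(px+k))\equiv3d_kp^5\pmod{p^6}$, so we need $d_k$ only modulo $p$. As $Q(x)\equiv1-x^{p-1}\pmod p$, we have $x^4F(x)\equiv(x-x^p)^5\pmod p$, and hence
$$(z+k)^4(c_kz^5+d_kz^6+\cdots)\equiv(z-z^p)^5\pmod p.$$
The coefficients of $z^5$ and $z^6$ give $c_k\equiv1/k^4$ and $d_k\equiv-4/k^5\pmod p$. Thus
\begin{equation}\label{inner}
\sum_{k=1}^{p-1}(-1)^kE\bigl(F'(px+k)\bigr)\equiv12p^5S\equiv\frac92p^5B_{p-5}\pmod{p^6}.
\end{equation}

\smallskip
{\it Case} 2. $k=0$.

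Put $y=x(x+1)$. The familiar pairing of $j$ with $p-j$ gives
$$Q(px)=\prod_{j=1}^{(p-1)/2}(1+u_jy),\qquad\text{where }u_j=\frac{p^2}{j(p-j)}.$$
Here $\sum_ju_j=pH_{p-1}$, which is divisible by $p^3$ by \eqref{WG}. Since $p^2$ divides $(j^{-2}-(p-j)^{-2})^2$, we also get from \eqref{WG}
$$\sum_ju_j^2\equiv\frac{p^4}2\sum_{j=1}^{(p-1)/2}\Bigl(\frac1{j^4}+\frac1{(p-j)^4}\Bigr)\equiv\frac25p^5B_{p-5}\pmod{p^6}.$$
In $\prod_j(1+u_jy)^5$ the coefficient of $y^2$ is $\frac{25}2(\sum_ju_j)^2-\frac52\sum_ju_j^2$, and the coefficients of higher powers of $y$ are divisible by $p^6$. Hence
$$Q(px)^5\equiv1+5pH_{p-1}y-p^5B_{p-5}y^2\pmod{p^6},$$
and so, modulo $p^6$,
\begin{align*}
F'(px)&=\frac d{dx}\Bigl(\bigl(x+\tfrac12\bigr)Q(px)^5\Bigr)\\
&\equiv1+5pH_{p-1}\bigl(3x^2+3x+\tfrac12\bigr)-p^5B_{p-5}\bigl(5x^4+10x^3+6x^2+x\bigr).
\end{align*}
On the two polynomials in parentheses, $E$ takes the values $-1$ and $2$. Therefore
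\begin{equation}\label{outer}
E\bigl(F'(px)\bigr)\equiv1-5pH_{p-1}-2p^5B_{p-5}\pmod{p^6}.
\end{equation}

Substituting \eqref{inner} and \eqref{outer} into \eqref{split} proves \eqref{bq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T3}, modulo $p^6$ we have
\begin{align*}
\beta_p+\beta_{p-1}&\equiv4+4p^5B_{p-5},\\
\beta_p-\beta_{p-1}&\equiv2+10pH_{p-1}-p^5B_{p-5},\\
p(\beta_p-\beta_{p-1})-\beta_p&\equiv2p-3+(10p-5)pH_{p-1}-\frac32p^5B_{p-5}.
\end{align*}
Multiplying by $p^2$ and using Lemma \ref{Ltel} with $n=p$, we obtain \eqref{M1}, \eqref{M2} and \eqref{M3}.
\end{proof}

\end{document}
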